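# A short proof of the stability of irrotational shocks and the Landau law of decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginsberg and Rodnianski proved that, for the three-dimensional irrotational Euler equations, data close to a two-shock N-wave give a global solution whose shocks decay at Landau's rate $1/(t\sqrt{\log t})$. No symmetry is assumed. We give a much shorter proof, under weaker hypotheses. One multiplier identity with a ghost weight treats all three regions of the flow. The higher-order boundary conditions come from a single scalar quantity that is almost constant across the light cone, and the shocks are recovered from an algebraic equation.

## 1. Introduction

Consider an isentropic gas in $\mathbb R^3$ with velocity $\nabla\Phi$ and a smooth, increasing, convex pressure law $P$. Bernoulli's law expresses the density $\varrho$ in terms of $\partial\Phi$, and conservation of mass becomes
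$$\partial_iH^i(\partial\Phi)=0,\qquad H=(\varrho,\varrho\nabla\Phi).\tag{1.1}$$
Indices $i,j,l$ run from $0$ to $3$. Put $r=|x|$, $u=t-r$, $v=t+r$ and $s=\log v$, and let $m$ be the Minkowski metric. After rescaling,
$$H^i(\xi)=H^i(0)+m^{ij}\xi_j+A^{ijl}\xi_j\xi_l+O(|\xi|^3),\qquad A(du,du,du)=-1.\tag{1.2}$$
Indeed, when $P'(1)=1$ the last quantity equals $-1-P''(1)/2$ before $\Phi$ is rescaled. Thus the null condition fails. We use nothing about $H$ except (1.2). A *shock* is a hypersurface, with conormal $\zeta$, across which
$$[\Phi]=0,\qquad \zeta_i[H^i(\partial\Phi)]=0.\tag{1.3}$$

Landau [La] predicted that a spherical wave eventually carries two shocks, at $|u|\sim\sqrt{\log t}$, of strength $1/(t\sqrt{\log t})$. The corresponding N-wave $\sigma$ equals $u^2/(2rs)$ between the shocks and vanishes elsewhere. Its stability is the main result of Ginsberg and Rodnianski [GR]. Here is a rough statement; the precise one is Theorem 3.1.

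**Theorem 1.1.** *Two-shock data, posed at a late time and close to the N-wave in weighted Sobolev norms, have a unique global solution with no singularities other than the two shocks. The shocks are*
$$r=t-\sqrt{\log t}\;r^L(t,x/r),\qquad r=t+\sqrt{\log t}\;r^R(t,x/r),$$
*where $r^L,r^R$ have positive limits as $t\to\infty$. Away from the shocks, $t\sqrt{\log t}\,|\partial(\Phi-\sigma)|\to0$ uniformly. In particular, the strength of each shock is comparable to $1/(t\sqrt{\log t})$.*

### 1.1 Strategy of the proof

The proof is a bootstrap argument for weighted energies. Three observations make it short.

**The boundary conditions.** Let $\Psi=r\Phi$ and
$$Q=v\partial_v\Psi+\tfrac12(\partial_u\Psi)^2 .$$
Near the light cone, the equation says that $\partial_uQ$ carries a factor $1/v$. The jump conditions say the same of $[Q]$. So the part of a commutator field transverse to the shock is harmless when applied to $Q$. The boundary conditions of all orders then follow by a short induction that needs no high-order norm of the shock. This replaces Section 9 of [GR].

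**The multipliers.** A bounded ghost weight gives spacetime control of the outgoing derivative. Behind the second shock, subtracting a slowly growing multiple of $\partial_t$ from the multiplier gives spacetime control of the remaining derivative. The quadratic terms can then be estimated by Cauchy–Schwarz. The modified currents and the separate Morawetz estimate of [GR] are not needed.

**The shocks.** Continuity of $\Phi$ is an algebraic equation for the position of each shock. Its regularity and convergence follow by implicit differentiation, in place of the transport estimates in Section 10 of [GR].

### 1.2 Further background and related results

To our knowledge, [GR] contains the only earlier proof of Theorem 1.1. We take from it the formulation, the commutator fields, the main weights and the use of two energies between the shocks. The idea of using the equation to control transverse derivatives of the boundary operator also appears there. None of its estimates is assumed.

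The ghost weight is due to Alinhac [Al], the vector field method to Klainerman [Kl], and the exterior weights go back to [LR, DR]. The form $[\partial_i\Phi][H^i]=0$ of the jump condition is classical; see [MT, FHXX]. Locating a shock by continuity of the potential is Whitham's equal-area rule [Wh].

N-wave asymptotics for Burgers' equation are due to Hopf [Ho], and global shocks driven by an expanding piston are constructed in [LWY]. For shock formation from small data, see [Ch, KWYY]. For global results in spherical symmetry with $1/r$ tails, see [ASY].

## 2. Notation and definitions

### 2.1 The regions and the commutator fields

Set
$$\omega=x/r,\qquad y=u/\sqrt s,\qquad \rho=\sqrt{u^2+s},\qquad \partial_s=v\partial_v .$$
We write $\Omega$ for the rotation fields, $\bar\nabla=r^{-1}\nabla_{\mathbb S^2}$ and $\bar\Delta=r^{-2}\Delta_{\mathbb S^2}$. Integrals and divergences are taken with respect to $dt\,dr\,d\omega$, and integrals over shocks with respect to $dt\,d\omega$.

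The shocks are $\Gamma^A=\{y=y^A(t,\omega)\}$, with $y^R<0<y^L$. They bound the central region $D^C$ and the two *exterior* regions $D^R=\{y<y^R\}$ and $D^L=\{y>y^L\}$. The side of a shock with smaller $u$ is *upstream* and has the subscript $+$. The other side is *downstream* and has the subscript $-$. We put $[q]=q_+-q_-$. On a shock, $T$ denotes $t\partial_t$ or $\Omega$ acting on functions of $(t,\omega)$.

Define
$$\Psi=r\Phi,\qquad W=\partial_u\Psi,\qquad \Sigma=r\sigma,\qquad \psi=r\phi=\Psi-\Sigma,\qquad c=\partial_u\Sigma/v,\qquad \ell=\partial_v+c\,\partial_u.$$
Thus $\Sigma=y^2/2$ and $c=u/(vs)$ in $D^C$, and both vanish in the exterior regions. In every region,
$$Q=\partial_s\Psi+\tfrac12W^2=v\ell\psi+\tfrac12\psi_u^2.\tag{2.1}$$

In the exterior regions, $Z$ ranges over the translations, rotations, boosts and scaling, and $\hat Z=rZr^{-1}$. In $D^C$, $\hat Z=Z$ ranges over $s\partial_u$, $\partial_s$ and $\Omega$. We put $\psi^I=\hat Z^I\psi$. As in [GR], the potential decays at spatial infinity, in the sense that $\psi^I\to0$ as $r\to\infty$.

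### 2.2 The local theory

Let $g^{ij}$ be the symmetric part of $\partial H^i/\partial\xi_j$ at $\xi=\partial\Phi$, so that (1.1) reads $g^{ij}\partial_i\partial_j\Phi=0$. Data are *compatible* if they are smooth up to each side of the shocks, and (1.3) and all its time derivatives hold initially. Time derivatives of data are computed from the equations.

Besides the standard Sobolev inequalities and vector field identities, we quote only the local theory of Majda and Thomann [MT]; see also [Ma, Me]. It is used in the same way in [GR].

**Local theorem.** *Suppose that on each shock $[\partial\Phi]\neq0$, that the shock is spacelike for $g_+$ and timelike for $g_-$, and that the linearized boundary condition satisfies the uniform Lopatinski condition. Then compatible data have a unique piecewise smooth solution for a short time. There is an integer $N_0$ such that the solution continues as long as the shocks stay apart, these conditions hold uniformly, and the $H^{N_0}$ norms of the shocks and of $\partial\Phi$ in each region stay bounded.*

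Far from the shocks this is an ordinary Cauchy problem, so the weighted norms below remain finite and continuous in time.

### 2.3 The energies

Fix parameters
$$N_R\ge N_C>N_L\ge\max(8,N_0),\qquad \mu\ge2\nu\ge3,\qquad 1<\alpha\le\tfrac32 .\tag{2.2}$$
Let $f(z)=\log z\,(\log\log z)^\alpha$ and $F(z)=zf(z)$. There are four cases.

| case | region | order $N$ | $a$ | $b$ | $k$ | $k'$ |
|---|---|---|---|---|---|---|
| R | $D^R$ | $N_R$ | $\lvert u\rvert^\mu$ | $\lvert u\rvert^\mu+vs^\nu$ | $0$ | $\lvert u\rvert^{\mu-1}$ |
| top | $D^C$ | $N_C$ | $s^{-1/2}$ | $v$ | $v^{-1}s^{-3/2}$ | $1$ |
| C | $D^C$ | $N_C-1$ | $s$ | $vs^{3/2}$ | $0$ | $0$ |
| L | $D^L$ | $N_L$ | $F(u)$ | $F(v)$ | $f(\sqrt s)/(v\sqrt s)$ | $0$ |

The energy, flux and bulk densities of a function $\chi$ are
$$\begin{aligned}
\mathsf e&=a\chi_u^2+b\big((\ell\chi)^2+|\bar\nabla\chi|^2\big),\\
\mathsf f&=\frac a{v\sqrt s}\chi_u^2+b(\ell\chi)^2+\Big(a+\frac b{v\sqrt s}\Big)|\bar\nabla\chi|^2,\\
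\mathsf b&=k\chi_u^2+\frac{bs}{\rho^3}(\ell\chi)^2+k'\big((\ell\chi)^2+|\bar\nabla\chi|^2\big).
\end{aligned}$$
In each case, with $\Gamma$ the union of the shocks bounding the region $D$,
$$\mathcal E(t)=\sum_{|I|\le N}\Big(\sup_{t_0\le t'\le t}\int_{D_{t'}}\mathsf e[\psi^I]+\int_{t_0}^t\!\int_{\Gamma_{t'}}\mathsf f[\psi^I]+\int_{t_0}^t\!\int_{D_{t'}}\mathsf b[\psi^I]\Big).$$

## 3. The main theorem

### 3.1 The statement

**Theorem 3.1.** *Fix parameters as in (2.2), and $M\ge1$. There are $\epsilon_*,C>0$ such that the following holds whenever $0<\epsilon_R\le\epsilon_C\le\epsilon_L\le\epsilon_*$ and $t_0$ is large enough in terms of these numbers. Suppose that compatible data at $t=t_0$ satisfy*
$$M^{-1}\le|y^A|\le M,\qquad |\Omega y^A|+s|t\partial_ty^A|\le M,\qquad \|\psi^I\|_{L^2(\mathbb S^2)}\le M\tag{3.1}$$
*on each side of each shock, where $|I|\le N_R$, $N_C$ or $N_L$ according to the region. Suppose also that*
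$$\mathcal E_R(t_0)\le\epsilon_R^2,\qquad \mathcal E_{\rm top}(t_0)+\mathcal E_C(t_0)\le\epsilon_C^2,\qquad \mathcal E_L(t_0)\le\epsilon_L^2.\tag{3.2}$$
*Then (1.1), (1.3) have a unique global piecewise smooth solution with two shocks, and it has the following properties.*

*(i) For all $t\ge t_0$,*
$$\mathcal E_R\le C\epsilon_R^2,\qquad \mathcal E_{\rm top}+\mathcal E_C\le C\epsilon_C^2,\qquad \mathcal E_L\le C\epsilon_L^2 .$$

*(ii) The potentials satisfy*
$$v\,|\partial Z^I\phi|\le C\begin{cases}\epsilon_R\,|u|^{-(\mu+1)/2}&\text{in }D^R,\ |I|\le N_R-2,\\ \epsilon_C\,s^{-3/4}&\text{in }D^C,\ |I|\le N_C-3,\\ \epsilon_L\,u^{-1}f(u)^{-1/2}&\text{in }D^L,\ |I|\le N_L-2.\end{cases}$$

*(iii) The shocks satisfy $s|t\partial_ty^L|\le C\epsilon_L$ and $s|t\partial_ty^R|\le C\epsilon_C$. Let $N'_L=N_L$ and $N'_R=N_C-1$. For $|I|\le N'_A$, the function $T^Iy^A(t)$ is bounded by $C$ in $L^2(\mathbb S^2)$, stays within $\epsilon_R$ of its initial value, and converges as $t\to\infty$. The same holds in $L^\infty$ for $|I|\le N'_A-2$. For $|I|=N_C$,*
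$$\|T^Iy^R(t)\|_{L^2}\le C\big(1+\epsilon_C\sqrt{\log t}\big).$$

Theorem 1.1 follows with $r^A=|y^A|\sqrt{s/\log t}$, since $|\partial\sigma|\sim|y|/(t\sqrt{\log t})$ on the shocks.

**Remark 3.2 (Comparison with [GR]).** The range (2.2) includes the weights and derivative gaps used there, and the hypotheses there imply ours.

The only weight larger than in [GR] is $b$ in case C. It costs nothing initially. For $|I|<N_C$ we have $|\ell\psi^I|+|\bar\nabla\psi^I|\lesssim v^{-1}\sum_{|J|\le N_C}|\psi^J|$. Integrating from a shock bounds $\|\psi^J\|_{L^2(D^C_{t_0})}$ by a power of $\log t_0$. So the additional energy tends to zero as $t_0\to\infty$.

We do not need the shocks to be nearly round, and we ask that the traces be bounded rather than small. The latter point matters: by (7.1) below, the undifferentiated traces of $\psi$ on the two sides of a shock cannot both be small.

Parts (i)–(iii) give the conclusions of [GR, Theorems 6.1 and 6.2], without the $\log\log t$ growth of the central energy. The shock-defining functions there equal $\sqrt s\,y^A$ on the shocks. Two qualifications are needed.

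- In $D^L$, (ii) is the rate proved in [GR, Lemma 7.1]. The display in their Theorem 6.1 has $\epsilon_C(\log s)^{-\alpha/2}$ in place of $\epsilon_Lf(\sqrt s)^{-1/2}$, which we read as a misprint.
- Their norm in $D^L$ includes an auxiliary Morawetz integral, used to close their bootstrap. In $r\ge1$ it is controlled by $k\psi_u^2$ and the energy, because $\int^\infty dt/F(t)<\infty$. Its two terms that are singular at $r=0$ follow in the same way from the Hardy and Sobolev inequalities when $|I|<N_L$. We do not recover these two terms for $|I|=N_L$.

### 3.2 The bootstrap argument

Suppose that the solution exists on $[t_0,t_1]$, and that there
$$\text{all four }\mathcal E\le\epsilon^2,\qquad (2M)^{-1}\le|y^A|\le2M,\qquad |\Omega y^A|+s|t\partial_ty^A|\le2M.\tag{3.3}$$
We choose $\epsilon$ small, then $\epsilon_*\ll\epsilon$, and finally $t_0$ large. Implicit constants depend only on $H$, $M$ and the parameters. The symbol $s^C$ denotes a fixed power of $s$, which may change from line to line. The symbol $o(1)$ denotes a quantity tending to zero as $t_0\to\infty$, uniformly in $t_1$.

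**Proposition 3.3.** *Under (3.1)–(3.3), the bounds in (i)–(iii) hold on $[t_0,t_1]$. The conditions of the local theorem hold uniformly there.*

These bounds strictly improve (3.3). The local theorem and continuity therefore give a unique global solution. The rest of the paper proves the proposition and the convergence asserted in (iii).

## 4. Basic consequences of the bootstrap assumptions

### 4.1 The weights

By (3.3), $\rho\sim|u|$ in the exterior regions and $\rho\sim\sqrt s$ in $D^C$. Put
$$\gamma=\epsilon\rho^{-(\mu+1)/2}\ \text{ in }D^R,\qquad \gamma=\epsilon s^{-3/4}\ \text{ in }D^C,\qquad \gamma=\epsilon\rho^{-1}f(\rho)^{-1/2}\ \text{ in }D^L.$$
Let $\bar\gamma=\gamma$ in the exterior regions and $\bar\gamma=s^C$ in $D^C$.

**Lemma 4.1.** *In all four cases,*
$$\rho\gamma\lesssim\epsilon,\qquad \frac{b\gamma}v\lesssim\epsilon\frac s{\rho^2}\,a,\qquad \frac{a\gamma}{v\rho}+\frac{b\gamma}{v^2s}\lesssim\epsilon k+\frac a{vs^{9/8}},\tag{4.1}$$
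$$b|c|\lesssim a\lesssim b\lesssim vs^Ca,\qquad \sqrt{a/b}\lesssim\rho v^{-1/\mu},\qquad \rho\bar\gamma\lesssim s^C,\qquad \bar\gamma/v\lesssim\gamma/\rho.\tag{4.2}$$

*Proof.* In $D^R$, use $b/v\lesssim a$ and $\gamma\le\epsilon\rho^{-2}$. In $D^C$, use $b/v=\sqrt s\,a$.

In $D^L$, the second inequality of (4.1) says that $(\log s)^\alpha\lesssim f(\rho)^{3/2}$. This holds because $\alpha\le3/2$. The left side of the third is then $O(\epsilon f(\rho)/(v\rho))$, which is $O(\epsilon k)$ because $f(z)/z$ decreases.

Finally, (4.2) follows from the table, noting that $a/b\lesssim\min(1,\rho^\mu/v)$. ∎

### 4.2 Traces and pointwise estimates

It is convenient to write a shock also as $u=\beta(s,\omega)$. By (3.3), $|\partial_s\beta|\lesssim s^{-1/2}$ and $|\Omega\beta|\lesssim\sqrt s$.

**Lemma 4.2.** *In cases R, C and L, the traces of $\psi^I$ with $|I|\le N$ satisfy*
$$\|\psi^I(t)-\psi^I(t')\|_{L^2(\mathbb S^2)}\le\delta(t')\qquad(t_0\le t'\le t),$$
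*where $\delta$ is independent of $t_0,t_1$ and tends to zero at infinity. In case top, $\|\psi^I(t)\|_{L^2(\mathbb S^2)}\lesssim1+(\mathcal E_{\rm top}\log t)^{1/2}$.*

*Proof.* The derivative along a curve $\omega=\text{const}$ in the shock is $\partial_s+(\partial_s\beta)\partial_u=v\ell+O(s^{-1/2})\partial_u$. Since $dt\sim v\,ds$, Cauchy–Schwarz gives
$$\|\psi^I(t)-\psi^I(t')\|_{L^2}^2\lesssim\Big(\int_{t'}^t\!\int_\Gamma\mathsf f\Big)\int_{\log t'}^{\log t}w(s)\,ds,\qquad w\sim\frac vb+\frac1{a\sqrt s}\Big|_\Gamma.$$
In cases R and C, $w\lesssim s^{-3/2}$. In case L, $w\lesssim1/(sf(\sqrt s))$, which is integrable because $\alpha>1$. In case top, $w\sim1$. ∎

We call $\{|u|\le s^2\}$ the *thin zone*, and we put $\mathcal D\chi=(\ell\chi,\bar\nabla\chi,\chi/r)$.

**Lemma 4.3.** *The following estimates hold.*

*(a) In each case, $\int_{D_t}b\,|\mathcal D\psi^I|^2\lesssim\mathcal E+o(1)$ for $|I|\le N$.*

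*(b) In the thin zone of $D^A$, $|\psi^I|\lesssim s^C$ for $|I|\le N_A-2$.*

*(c) In the exterior regions, $v|\partial Z^I\phi|\lesssim\gamma$ for $|I|\le N_A-2$. In $D^C$, and in the thin zone of the exterior regions, $|\partial_u\psi^I|\lesssim\gamma$ for $|I|\le N_A-3$.*

*Moreover, (i) implies (ii).*

*Proof.* Integrating in $r$ from a shock and using Lemma 4.2 gives
$$\|\psi^I\|_{L^2(D^A_t\cap\{|u|\le2s^2\})}\lesssim(\log t)^C,\qquad |I|\le N_A.\tag{4.3}$$
This proves (a) in $D^C$.

In $D^R$ we have $b/r^2\lesssim|u|^{\mu-2}$, and (a) follows from Hardy's inequality $\int|u|^{\mu-2}\chi^2dr\lesssim\int|u|^\mu\chi_r^2\,dr$. In $D^L$, integrate by parts using $r^{-2}=-\partial_r(u/(tr))$. The term at the shock has a good sign, so
$$\int\chi^2r^{-2}dr\le4\int(u/t)^2\chi_r^2\,dr .$$
Since $b(u/t)^2\lesssim a$, this proves (a).

A point with $r\ge t/2$ lies in a shell $U\subset D_t$ of width comparable to $\rho$, on which $\rho$ and $v$ vary by bounded factors. After $r$ is rescaled by $\rho$, such shells are uniformly Lipschitz, by (3.3). The fields $\rho\partial_r$ and $\Omega$ are combinations of the $Z$ with bounded coefficients, and so are their second-order products in terms of the $Z^J$. The embedding $H^2\subset L^\infty$ gives
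$$|q|\lesssim\rho^{-1/2}\sum_{|J|\le2}\|Z^Jq\|_{L^2(U)}.$$
In $r\le t/2$ we use instead the usual Sobolev inequality at scale $t$.

With (4.3), this proves (b). Applied to $\partial Z^I\phi$ in the exterior regions, and to $\partial_u\psi^I$ in case C, it gives the bound $(\rho a)^{-1/2}(\mathcal E+o(1))^{1/2}$ for $v|\partial Z^I\phi|$ and $|\partial_u\psi^I|$ respectively. In the thin zone these two quantities control each other, up to lower-order terms of the same type and errors $O(s^C/v)$, by (b). This proves (c) and the last assertion. ∎

### 4.3 The equation and the jump conditions in the thin zone

Let $V$ denote any of $\partial_u,\partial_s,\Omega$, and let $\mathbf p=(\Psi,V\Psi)$. A smooth function of $(u,s,\omega,\mathbf p)$ is *tame* if it and each of its derivatives is bounded by a power of $s$ whenever $|u|+|\mathbf p|$ is. On a shock, a tame function may depend on both traces $\mathbf p_\pm$, and polynomially on $1/[W]$. This is harmless, because Lemma 4.3 gives
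$$[W]=\big(|y|+O(\epsilon)\big)s^{-1/2}\sim s^{-1/2}.$$

Let $\mathcal N_n$ be the class of finite sums of terms
$$v^{-1}\cdot(\text{tame})\cdot V^{J_1}\mathbf p\cdots V^{J_m}\mathbf p,\qquad |J_i|\le n,\qquad \sum|J_i|\le n+1.$$
Then $V\mathcal N_n\subset\mathcal N_{n+1}$. If $n\le N_A$, Lemma 4.3(b) bounds all but one factor in each term. Hence every element of $\mathcal N_n$ is $O(\mathsf z_n)$, where
$$\mathsf z_n=v^{-1}s^C\Big(1+\sum_{|I|\le n}\big(|\partial_u\psi^I|+v|\mathcal D\psi^I|\big)\Big).\tag{4.4}$$
On a shock the sum includes both sides.

**Lemma 4.4.** *In the thin zone, the functions $v(g^{ij}-m^{ij})$ and $v^2(g(du,du)+4W/v)$ are tame. For every function $\chi$,*
$$-\frac{vr}4\,g^{ij}\partial_i\partial_j(\chi/r)=\partial_u\partial_s\chi+W\partial_u^2\chi+v^{-1}\mathcal A\chi,\tag{4.5}$$
*where $\mathcal A$ is a second-order operator in the $V$ with tame coefficients. Moreover,*
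$$\partial_uQ\in\mathcal N_1,\qquad [Q]\in\mathcal N_0.\tag{4.6}$$

*Proof.* We have $\partial_i=(\partial_iu)\partial_u+v^{-1}(\text{tame})\cdot V$ and $1/r=2/v+v^{-2}(\text{tame})$. Therefore
$$\partial_i\Phi=\frac{2W}v\,\partial_iu+v^{-2}(\text{tame}).$$
With (1.2) and $r\Box(\chi/r)=-4\partial_u\partial_v\chi+\bar\Delta\chi$, this proves the statements about $g$ and (4.5). Taking $\chi=\Psi$ gives $\partial_uQ=-v^{-1}\mathcal A\Psi\in\mathcal N_1$.

Since $[\Phi]=0$, the covector $r[d\Phi]=[d\Psi]$ is conormal to the shock. So (1.3) gives
$$0=r^2[\partial_i\Phi][H^i]=-4[W][\partial_v\Psi]-\frac2v[W][W^2]+v^{-2}(\text{tame})=-\frac4v[W][Q]+v^{-2}(\text{tame}).$$
Dividing by $[W]/v$ completes the proof. ∎

Differentiating $[\Psi]=0$ along the shock gives $\partial_s\beta=-[\partial_s\Psi]/[W]$. By (4.6) and Lemma 4.3,
$$\partial_s\beta=\tfrac12(W_++W_-)+O(s^C/v)=\frac u{2s}+O(\epsilon s^{-1/2}).\tag{4.7}$$
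In particular,
$$(c-\partial_v\beta)_\pm=\pm\frac{|y|+O(\epsilon)}{2v\sqrt s}.\tag{4.8}$$

We can now check the conditions of the local theorem. For $\zeta=d(u-\beta)$,
$$g_\pm(\zeta,\zeta)=\mp\,2[W]/v+O(s^C/v^2),$$
which gives the required causal characters. By (4.6), the linearized boundary operator on the downstream side is $\partial_s+W\partial_u+O(s^C/v)V$. In a suitable $g_-$-orthonormal frame, this is a multiple of the outward normal plus a future unit tangent, up to a relative error $O(v^{-1/2}s^C)$. That is the absorbing boundary condition, which satisfies the uniform Lopatinski condition. The latter condition is open.

### 4.4 The higher-order equations

Define
$$\mathcal P\chi=-\frac r4\,g^{ij}\partial_i\partial_j(\chi/r)+c_u\chi_u,\qquad h=-\tfrac14(g-m)-c\,\partial_u\otimes\partial_u,\qquad h^{uu}=h(du,du).$$
Norms of $h$ and its derivatives refer to Cartesian components. In each of the four cases, let
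$$\mathcal S=\frac1{v\rho}\sum_{|J|\le N}\big(\gamma|\partial_u\psi^J|+\bar\gamma|\mathcal D\psi^J|\big).$$

**Lemma 4.5.** *For $|I|\le N$,*
$$|\mathcal P\psi^I|\lesssim\mathcal S+v^{-2}s^C\,\mathbf 1_{D^C}.\tag{4.9}$$
*The tensor $h$ satisfies*
$$|h|+\rho|\partial h|+v|\partial_vh|+v|\bar\nabla h|\lesssim\frac{\bar\gamma}v,\qquad |h^{uu}|+\rho|\partial_uh^{uu}|+v|\partial_vh^{uu}|\lesssim\frac\gamma v.\tag{4.10}$$
*In the thin zone we also have*
$$|\partial_s(vh^{uu})|\lesssim\gamma/s.\tag{4.11}$$

*Proof.* In the exterior regions,
$$\rho|\partial q|+v|\partial_vq|+v|\bar\nabla q|\lesssim\sum|Zq|.$$
With Lemma 4.3(c), this gives (4.10). Commuting $Z^I$ with the equation shows that $g^{ij}\partial_i\partial_jZ^I\phi$ is a sum of terms $Z^J(g-m)\,\partial^2Z^K\phi$, with $|J|+|K|\le|I|$ and $|K|<|I|$. Estimating the lower-order factor pointwise bounds each term by $\frac\gamma{v\rho}\sum_{|J|\le|I|}|\partial Z^J\phi|$. This is (4.9).

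In $D^C$, (4.5) reads
$$v\mathcal P\chi=\partial_u(v\ell\chi)+\psi_u\chi_{uu}+v^{-1}\mathcal A\chi,$$
and the equation is $\partial_u(v\ell\psi)+\psi_u\psi_{uu}+v^{-1}\mathcal A\Psi=0$. All the $Z$ commute with $\partial_u$, and
$$[v\ell,s\partial_u]=[v\ell,\Omega]=0,\qquad [v\ell,\partial_s]=\frac u{s^2}\partial_u,\qquad Z^J\frac u{s^2}=O(1/s).\tag{4.12}$$
Apply $Z^I$ to the equation and use $\partial_u=s^{-1}(s\partial_u)$. The commutators with the first two terms are $O\big((s^{-2}+\gamma/s)\sum_{|J|\le|I|}|\partial_u\psi^J|\big)$. The difference $Z^I(v^{-1}\mathcal A\Psi)-v^{-1}\mathcal A\psi^I$ belongs to $\mathcal N_{|I|}$. Now (4.4) gives (4.9).

Throughout the thin zone, Lemma 4.4 gives $h=v^{-1}(\text{tame})$ and $vh^{uu}=\psi_u+v^{-1}(\text{tame})$. This proves (4.10) in $D^C$. Finally, (2.1) and (4.6) give
$$\partial_s\psi_u=-\partial_u\big(vc\,\psi_u+\tfrac12\psi_u^2\big)+O(s^C/v)=O(\gamma/\rho^2),$$
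which proves (4.11). ∎

## 5. The energy estimates

**Proposition 5.1.** *In each case,*
$$\mathcal E(t_1)\lesssim\mathcal E(t_0)+\mathcal B+o(1),\qquad \mathcal B=\sum_{|I|\le N}\int_{t_0}^{t_1}\!\!\int_{\Gamma_-}b\,(\ell\psi^I)^2.$$
*Here $\Gamma_-$ is the shock of which the region is the downstream side. In case R there is no such shock.*

Let $\hat{\mathsf e}=\sum_{|I|\le N}(a|\partial_u\psi^I|^2+b|\mathcal D\psi^I|^2)$. A bulk term is *negligible* if it is $O(v^{-1}s^{-9/8}\hat{\mathsf e})$. By Lemma 4.3(a), its spacetime integral is $o(1)$.

### 5.1 The multiplier identity

Let $\mathcal L=\partial_u\ell-\frac14\bar\Delta$, and let $X=\tilde a\partial_u+\tilde b\ell$ have coefficients depending only on $u$ and $v$. Since $[\partial_u,\ell]=c_u\partial_u$ and $\operatorname{div}\ell=c_u$, the product rule gives
$$\mathcal L\chi\;X\chi=\operatorname{div}J+\tfrac12K_1\chi_u^2+\tfrac12K_2(\ell\chi)^2+\tfrac18K_3|\bar\nabla\chi|^2,\tag{5.1}$$
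where
$$J=\tfrac12\tilde a\chi_u^2\,\ell+\tfrac12\tilde b(\ell\chi)^2\,\partial_u+\tfrac18|\bar\nabla\chi|^2X-\tfrac14X\chi\,\bar\nabla\chi,$$
$$K_1=\tilde ac_u-\ell\tilde a,\qquad K_2=-\partial_u\tilde b,\qquad K_3=2Xr/r-\operatorname{div}X .$$

The ghost weight is
$$\theta=2-u/\rho\in[1,3],\qquad -\partial_u\theta=s/\rho^3,\qquad |\partial_s\theta|\le1/s.$$
Put $\kappa=1/(16M)$ and $G(t)=\kappa F(\sqrt{\log t})$. Let $\eta$ be a smooth function of $r/t$, with values in $[0,1]$, equal to $0$ for $r\le t/2$ and to $1$ for $r\ge3t/4$. We choose
$$\begin{array}{lll}
\text{in }D^R:&\tilde a=a,&\tilde b=a+\theta vs^\nu,\\
\text{in }D^C:&\tilde a=\kappa a,&\tilde b=\theta b,\\
\text{in }D^L:&\tilde a=a-G,&\tilde b=b-G+\eta(\theta-1)b.
\end{array}$$
In all cases $\tilde a\sim a$ and $\tilde b\sim b$, so $dt(J)\sim\mathsf e$. Writing $X=X^u\partial_u+\tilde b\partial_v$, we have
$$|X^u|+\rho|\partial_uX^u|+v|\partial_vX^u|\lesssim a,\qquad \rho|\partial_u\tilde b|+v|\partial_v\tilde b|\lesssim b.\tag{5.2}$$
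In the thin zone we also have $|\partial_s(\tilde b/v)|\lesssim b/(vs)$.

**The bulk terms.** We claim that, up to negligible terms, the last three terms of (5.1) are bounded below by a positive multiple of $\mathsf b$.

In $D^R$ we find $K_1=0$ and
$$K_2=\mu|u|^{\mu-1}+vs^{\nu+1}\rho^{-3},\qquad K_3=\mu|u|^{\mu-1}+\theta s^\nu\big(t/r+O(1/s)\big).$$
The claim follows because $|u|^{\mu-1}\gtrsim s^{\nu-1/2}$.

In $D^C$, write $b=vs^p$ with $p=0$ or $3/2$. The claim follows from
$$K_1=\kappa\big(\tfrac32-p\big)\frac a{vs},\qquad K_2=\frac{bs}{\rho^3},\qquad K_3=(1+o(1))\,\theta s^p.$$

In $D^L$, the multiplier is the sum of three fields, and the $K_i$ are linear in $X$.

- For $F(u)\partial_u+F(v)\partial_v$, we have $K_1=K_2=0$. Since $F'$ is concave for large arguments,
$$K_3=\frac2{v-u}\int_u^vF'-F'(u)-F'(v)\ge0.$$
- For $-G\partial_t$, we have $2K_1=2K_2=K_3=G'\sim k$.
- For $b_1\partial_v$ with $b_1=\eta(\theta-1)b$, we have $K_1=0$. Where $\eta=1$, we have $K_2=bs/\rho^3$ and $K_3=b_1(1/r-1/v+O(1/(vs)))\ge0$. Elsewhere $\rho\sim v$, so $K_2$, $K_3$ and $bs/\rho^3$ are all $O(bs/v^3)$ and contribute negligible terms.

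**The boundary terms.** At $r=0$ there is no flux, since $\tilde a=\tilde b$ and $\chi_u=-\chi_v$ there. On a shock, with $\zeta=d(u-\beta)$,
$$\zeta(J)=\tfrac12\tilde b(\ell\chi)^2+\tfrac18\tilde a|\bar\nabla\chi|^2+(c-\partial_v\beta)\big(\tfrac12\tilde a\chi_u^2+\tfrac18\tilde b|\bar\nabla\chi|^2\big)+\tfrac14X\chi\,\bar\nabla\beta\cdot\bar\nabla\chi.$$
The last term is $O(v^{-1/2}s^C\mathsf f)$. By (4.8), the outgoing flux on an upstream side satisfies $\zeta(J)\gtrsim\mathsf f$.

On a downstream side we have
$$(\partial_v\beta-c)\tilde b-\tilde a\gtrsim a+\frac b{v\sqrt s}.$$
In $D^C$ this is the choice of $\kappa$. In $D^L$ it holds because $b/(v\sqrt s)=\sqrt s(\log s)^\alpha$ is much larger than $F(u)$ when $\alpha>1$. So the outgoing flux $-\zeta(J)$ satisfies
$$\mathsf f\lesssim-\zeta(J)+Cb(\ell\chi)^2.\tag{5.3}$$

### 5.2 The source terms

Let $\mathcal M=\sum_{|I|\le N}(a|\partial_u\psi^I|+b|\ell\psi^I|)$, so that $|X\psi^I|\lesssim\mathcal M$.

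**Lemma 5.2.** $\displaystyle\iint\big(\mathcal S+v^{-2}s^C\mathbf 1_{D^C}\big)\mathcal M\lesssim\epsilon\,\mathcal E+o(1)$.

*Proof.* We suppress multi-indices. The product $\mathcal{SM}$ has four parts. The first is $\frac{a\gamma}{v\rho}\psi_u^2$, and the others satisfy
$$\begin{aligned}
\frac{b\gamma}{v\rho}|\psi_u||\ell\psi|&\le\epsilon\frac{bs}{\rho^3}|\ell\psi|^2+\frac{\rho\gamma}\epsilon\cdot\frac{b\gamma}{v^2s}\,\psi_u^2,\\
\frac{b\bar\gamma}{v\rho}|\mathcal D\psi||\ell\psi|&\le\epsilon\frac{bs}{\rho^3}|\ell\psi|^2+\frac{\rho\bar\gamma^2}{\epsilon v^2s}\,b|\mathcal D\psi|^2,\\
\frac{a\bar\gamma}{v\rho}|\mathcal D\psi||\psi_u|&\le\frac{\bar\gamma}{v\rho}\sqrt{a/b}\;\hat{\mathsf e}.
\end{aligned}$$
By Lemma 4.1, each part is $O(\epsilon\mathsf b)$ plus a negligible term. In $D^C$ we also have $\int_{D_t}v^{-2}s^C\mathcal M\lesssim t^{-3/2}(\log t)^C$, whose time integral is $o(1)$. ∎

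### 5.3 The quasilinear terms

Let $\chi=\psi^I$. Use a cutoff in $r/t$ to split $h=h_{\rm in}+h_{\rm out}$, with the two parts supported in $r\le t/2$ and $r\ge t/4$ respectively. Both satisfy (4.10), and
$$\mathcal P\chi=\mathcal L\chi+r\,h_{\rm in}^{ij}\partial_i\partial_j(\chi/r)+h_{\rm out}^{ij}\partial_i\partial_j\chi+O(\mathcal S).\tag{5.4}$$
We multiply by $X\chi$ and treat the two middle terms.

**The inner part.** In $r\le t/2$ we have $a\sim b$, and $X$ and $Xr/r$ are smooth in Cartesian coordinates. With $\varphi=\chi/r$, the integral is
$$\int h_{\rm in}^{ij}\,\partial_i\partial_j\varphi\,\Big(X\varphi+\frac{Xr}r\varphi\Big)\,dx\,dt .$$
Here $|h|+t|\partial h|\lesssim t^{-2}$. The usual integration by parts gives $O(t^{-2}\hat{\mathsf e})$ on the time slices and $O(t^{-3}\hat{\mathsf e})$ in the bulk. These contribute $o(1)$.

**The outer part.** Write $h$ for $h_{\rm out}$, and put $J_h=h(d\chi,\cdot)X\chi-\frac12h(d\chi,d\chi)X$. Then
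$$h^{ij}\partial_i\partial_j\chi\,X\chi=\operatorname{div}J_h-\operatorname{div}(h^{ij}\partial_i)\,\chi_jX\chi-h^{ij}\chi_i(\partial_jX^l)\chi_l+\tfrac12\operatorname{div}(h^{ij}X)\chi_i\chi_j.\tag{5.5}$$
Decompose $d\chi=\chi_u\,du+\xi$, where $|\xi|\lesssim|\mathcal D\chi|+|c\chi_u|$. The components of $du$ are annihilated by $\partial_u$ and $\partial_v$. So (4.2), (4.10) and (5.2) give
$$|\operatorname{div}(h^{ij}\partial_i)\chi_j|\lesssim\mathcal S,\qquad |h(d\chi,dX^u)|\lesssim a\mathcal S,\qquad |h(d\chi,d\tilde b)|\lesssim b\mathcal S.$$
Also
$$(\partial_jX^l)\chi_l=(\partial_jX^u)\chi_u+(\partial_j\tilde b)\chi_v+O\big(\tfrac bv|\bar\nabla\chi|\big),\qquad b|\chi_v|\lesssim\mathcal M .$$
Hence the last three terms of (5.5) equal $\frac12\operatorname{div}(h^{uu}X)\chi_u^2$, up to an error bounded by a multiple of
$$\mathcal{SM}+\Big(\frac a\rho+\frac bv\Big)\frac{\bar\gamma}v\,|\partial\chi|\big(|\mathcal D\chi|+|c\chi_u|\big).$$
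By (4.2), the second summand is $O(s^C(v^{-1-1/\mu}+v^{-3/2})\hat{\mathsf e})$, so it is negligible.

For the remaining term, write
$$\operatorname{div}(h^{uu}X)=\partial_u(X^uh^{uu})+v^{-1}\partial_s\big((\tilde b/v)\,vh^{uu}\big).$$
In the thin zone, (4.11) bounds this by $\frac{a\gamma}{v\rho}+\frac{b\gamma}{v^2s}$. Outside the thin zone it is bounded by $\frac{a\gamma}{v\rho}+\frac{b\gamma}{v^2}$, and there $\frac{b\gamma}{v^2}\lesssim\frac a{vs^3}$ by (4.1). In both zones, (4.1) shows that the term is $O(\epsilon\mathsf b)$ plus a negligible one.

It remains to estimate $J_h$. On the time slices, (4.1) and (4.2) give
$$|dt(J_h)|\lesssim\frac{b\gamma}v\chi_u^2+v^{-1/2}s^C\mathsf e\lesssim\epsilon\,\mathsf e.$$
On a shock we have $\zeta=du+O(s^C/v)$ and $|\zeta(X)|\lesssim a+b/(v\sqrt s)$. Moreover $|\xi|\lesssim s^C\mathsf f^{1/2}$ and $|X\chi|+|\partial\chi|\lesssim s^C(v\mathsf f)^{1/2}$. Therefore
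$$|\zeta(J_h)|\lesssim\frac\gamma v|\chi_u|\Big(a|\chi_u|+\frac b{v\sqrt s}|\chi_u|+b|\ell\chi|\Big)+v^{-1/2}s^C\mathsf f\lesssim\epsilon\,\mathsf f,$$
where the last step uses (4.1) with $\rho\sim\sqrt s$.

*Proof of Proposition 5.1.* Multiply (5.4) by $X\psi^I$, integrate up to any time $t\le t_1$, and sum over $I$. Section 5.1 bounds the linear part from below. The remaining terms are estimated by (4.9), Lemma 5.2 and the present subsection. We obtain
$$\mathcal E(t_1)\lesssim\mathcal E(t_0)+\mathcal B+\epsilon\,\mathcal E(t_1)+o(1).$$
For small $\epsilon$ the third term on the right is absorbed. ∎

## 6. The higher-order boundary conditions

Let $Y$ denote $\partial_s$ or $\Omega$.

**Lemma 6.1.** *On each shock, $[Y^JQ]\in\mathcal N_{|J|}$.*

*Proof.* For $J=0$ this is (4.6). The field
$$\tilde Y=Y-\frac{[Y\Psi]}{[W]}\,\partial_u$$
is annihilated by the conormal $[d\Psi]$, so it is tangent to the shock. Its coefficients are tame, so it maps $\mathcal N_n$ into $\mathcal N_{n+1}$. Now
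$$[YY^JQ]=\tilde Y[Y^JQ]+\frac{[Y\Psi]}{[W]}\,[Y^J\partial_uQ].$$
The last term belongs to $\mathcal N_{|J|+1}$ by (4.6), and the lemma follows by induction. ∎

**Lemma 6.2.** *Let $n\le N_C$ on $\Gamma^R$, and $n\le N_L$ on $\Gamma^L$. Then*
$$\sum_{|I|\le n}|v\ell\psi^I|_-\lesssim\sum_{|I|\le n}\Big(|v\ell\psi^I|_++(\gamma|\partial_u\psi^I|)_++(\gamma|\partial_u\psi^I|)_-\Big)+\mathsf z_n.$$

*Proof.* Work on either side of the shock, and put $\mathrm{Err}=\gamma\sum_{|I|\le n}|\partial_u\psi^I|+\mathsf z_n$. Each commutator field has the form
$$\hat Z=q_0\partial_u+q_1\cdot Y+q_2,$$
where $q_0$ is tame and $q_1,q_2$ are smooth functions of $(\omega,u/v,1/v)$. Conversely, each $Y$ is a combination of the $\hat Z$ and $1$ with coefficients of the latter kind.

In the exterior regions, $q_0$ is a linear function of $u$ with coefficients depending only on $\omega$. Thus $[\hat Z,v\ell]$ is $v^{-1}$ times a tame first-order operator. Up to such an operator, $[\hat Z,\partial_u]$ is $\partial_u$ times a function of $\omega$. In $D^C$, the commutators are given by (4.12), and $1/s\le\gamma$. Using (2.1) and Lemma 4.3(c), we get in both situations
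$$v\ell\psi^I=\hat Z^I\big(Q-\tfrac12\psi_u^2\big)+O(\mathrm{Err})=\hat Z^IQ+O(\mathrm{Err}),\qquad|I|\le n.$$

When $\hat Z^IQ$ is expanded, every term in which $\partial_u$ falls on $Q$ belongs to $\mathcal N_n$. Hence $\sum_{|I|\le n}|v\ell\psi^I|$ and $\sum_{|J|\le n}|Y^JQ|$ bound each other, up to constants and $O(\mathrm{Err})$. Lemma 6.1 compares the second sum across the shock. ∎

*Proof of (i) and (ii).* Square the inequality of Lemma 6.2, multiply by $b_-/v^2$, and integrate over the shock. Upstream of cases top and C we use case R. Upstream of case L we use case C. In each instance the upstream order is at least the downstream one. Also $b_-\lesssim b_+$, because $\nu\ge3/2$ and $F(v)\le vs^{3/2}$.

On either side, (4.1) gives $b\gamma^2/v^2\lesssim\epsilon^2a/(v\sqrt s)$. Finally,
$$\frac{b_-}{v^2}\,\mathsf z_n^2\lesssim v^{-1}s^C\sum_{\pm}\sum_{|I|\le n}\big(\mathsf f[\psi^I]+v^{-2}(1+|\psi^I|^2)\big)_\pm,$$
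and the integral of this is $o(1)$ by (3.3) and Lemma 4.2. We conclude that
$$\mathcal B\lesssim\mathcal E_{\rm upstream}+\epsilon^2\mathcal E+o(1).$$

Insert this in Proposition 5.1 and absorb $\epsilon^2\mathcal E$. We obtain, in order,
$$\mathcal E_R\lesssim\epsilon_R^2+o(1),\qquad \mathcal E_{\rm top}+\mathcal E_C\lesssim\epsilon_C^2+\mathcal E_R+o(1),\qquad \mathcal E_L\lesssim\epsilon_L^2+\mathcal E_C+o(1).$$
For large $t_0$ this is (i). Lemma 4.3 then gives (ii). ∎

## 7. The asymptotic behavior of the shocks

It remains to prove (iii). Using (ii) in (4.7) gives the bounds for $s|t\partial_ty^A|$.

For the other statements, note that $[\Phi]=0$ reads
$$\tfrac12(y^A)^2=\Lambda\quad\text{on }\Gamma^A,\qquad \Lambda=\psi_A-\psi_C,\tag{7.1}$$
where the subscripts indicate the regions. Derivatives of $\Lambda$ will mean differences of one-sided derivatives at the shock.

**Convergence of the traces.** By Lemma 4.2, the traces of $\psi^J$ with $|J|\le N'_A$ are bounded in $L^2(\mathbb S^2)$ on both sides. Their oscillation after time $t'$ tends to zero as $t'\to\infty$, uniformly in $t_0$ and $t_1$.

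By (3.3), angular derivatives along the shock are combinations of the $\hat Z$ and $1$ with bounded coefficients. The embedding $H^1(\mathbb S^2)\subset L^4$ therefore bounds the traces with $|J|\le N'_A-2$ in $W^{1,4}$. By interpolation, these traces are bounded in $L^\infty$, and their oscillation also tends to zero in that norm. By (7.1), the same is true of $y^A$.

**Implicit differentiation.** Use coordinates $(\tau,y,\omega)$ with $\tau=\log t$. Near the shocks,
$$\partial_y=\sqrt s\,\partial_u+O(s^C/v)V,\qquad \partial_\tau=\partial_s+\frac y{2\sqrt s}\,\partial_u+O(s^C/v)V.$$
We have $\sqrt s\,\partial_u=y^{-1}(u\partial_u)$ in the exterior regions, and $\sqrt s\,\partial_u=s^{-1/2}(s\partial_u)$ in $D^C$. So $\partial_\tau$, $\partial_y$ and $\Omega$ are combinations of the $\hat Z$ and $1$. The coefficients, together with all their derivatives, have the form $q(y,\omega)+O(s^{-1/2})$ with $q$ smooth.

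Differentiating (7.1) along the shock gives
$$(y^A-\partial_y\Lambda)\,Ty^A=T'\Lambda,$$
where $T'$ is the corresponding field $\partial_\tau$ or $\Omega$. By Lemma 4.3, $|\partial_y\Lambda|\lesssim\epsilon$, so the first factor is bounded away from zero.

By induction, $T^Iy^A$ is a finite sum of terms
$$\big(q(y^A,\omega)+O(s^{-1/2})\big)\,(y^A-\partial_y\Lambda)^{-j}\,\psi^{J_1}\cdots\psi^{J_m}.$$
Here every $|J_i|\le|I|$, and at most one $|J_i|$ exceeds $(|I|+1)/2$. We estimate that factor in $L^2$ and all the others in $L^\infty$.

For $|I|\le N'_A$, it follows that $T^Iy^A$ is bounded in $L^2$ and differs from its initial value by $o(1)$. Once the solution is known to be global, it also follows that $T^Iy^A$ is Cauchy as $t\to\infty$. For $|I|\le N'_A-2$, every factor can be estimated in $L^\infty$. For $A=R$ and $|I|=N_C$, we use the last statement of Lemma 4.2 for the highest-order factor.

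This proves (iii), and completes the proofs of Proposition 3.3 and Theorem 3.1. ∎
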